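\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
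\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Semiparametric Efficiency under Arbitrary Ignorable Survey Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiba and Morikawa showed that a dependent survey design has the efficiency bound of a reference Poisson experiment, provided that its inclusion probabilities converge uniformly to a positive limit and its sample averages obey a law of large numbers. We remove these conditions. For every ignorable design, and every asymptotically linear superpopulation or finite-population target, we prove local minimax and convolution theorems in which the reference is a \emph{mixture} of Poisson experiments. We then determine what remains of the Poisson bound when only the average inclusion probabilities converge. It always holds for quadratic loss. For a $p$-dimensional superpopulation target it holds for all convex losses, and it holds for all bowl-shaped losses if and only if $p\le2$. More precisely, the local maximin probability that the error lies in a symmetric convex set is at most the Poisson value raised to the power $\min(1,2/p)$, and this exponent is optimal. We identify the exact local minimax risk for two broad classes of problems. We also give necessary and sufficient conditions for local asymptotic normality, for attainment of the Poisson bound, and for the two kinds of target to share their efficient estimators.
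\end{abstract}

\section{Introduction}

Strata, clusters and fixed sample sizes make the units of a survey enter the sample dependently. For a population total, the limit on precision is nevertheless simple: the bound of \citet{GJ} holds for design-unbiased estimators under every design and involves only the first-order inclusion probabilities. For general parameters, semiparametric theory supplies the corresponding limit when units are observed independently \citep{BKRW,RRZ}. One would like a theory with the range of targets of the second and the range of designs of the first.

\citet{CM} took the main step in this direction. Their Theorems 3.1 and 3.2 show that the survey experiment is locally asymptotically normal (LAN), with the geometry of Poisson sampling at the limiting inclusion probability $\pi$, and characterize its efficient estimators. They require a non-informative design, uniform convergence of the inclusion probabilities, vanishing design variance of sample averages, positivity of $\pi$, and a dense set of scores with fourth moments. A finite-population target must have the full-data efficient influence function (EIF) as its influence function. These conditions can fail for designs with a few large clusters, for systematic samples from periodic frames, for adaptive designs, and for the census least-squares coefficient in a heteroskedastic regression model. Large clusters and general finite-population targets are among the open directions listed in that paper.

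The closest results for unrestricted designs concern sequential experiments. \citet{Armstrong} expands the likelihood under any sequential assignment rule. He obtains minimax bounds when the realized information converges in probability to a constant, or is asymptotically dominated by one. \citet{LS} need no such convergence and prove a Cram\'er--Rao bound at the average propensity score; it concerns the variance of locally unbiased estimators of superpopulation parameters. \citet{Shen} prove a convolution theorem when the design stabilizes in the direction of the target. Convolution theorems with random information go back to \citet{Jeg}, who assumes a mixed normal limit; an arbitrary design need not have one. For independent observations, \citet{Zhang} derives information bounds for sums of partly unobserved variables.

Our main result, Theorem~\ref{thm-main}, assumes only that the design is ignorable. The realized sampling rate, viewed as a function of the covariates, takes values in a compact set and so has limits in distribution along subsequences. These limits determine a mixing law, and the corresponding mixture of Poisson bounds is a lower bound for all estimators and all bowl-shaped losses. The result of Chiba and Morikawa is the case of a degenerate mixing law.

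Theorem~\ref{thm-poisson} compares the mixture with the single Poisson bound at the mean rate $\pi$. The answer depends on the dimension. For a superpopulation target with one or two coordinates, no design with mean rate $\pi$ improves on Poisson sampling for any bowl-shaped loss. With three or more coordinates some designs do, and we find the optimal exponent governing the improvement. For a scalar normal mean, the optimality of a fixed sample size is due to \citet{SW}. That randomizing the design can help in multiparameter testing was observed by \citet{Kiefer}. Our argument uses the Gaussian (B)-theorem of \citet{CFM}.

Section~\ref{sec-setup} gives the setup and Section~\ref{sec-eff} the lower bounds. Section~\ref{sec-est} studies their attainment, and Section~\ref{sec-disc} records what remains open. Proofs are in Appendix~\ref{app}.

\section{Basic Setup}\label{sec-setup}

\subsection{Data sources and assumptions}

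The population consists of independent units $L_i=(X_i,Y_i)$, $1\le i\le N$, with values in a product of standard Borel spaces and true law $P_0$. We write $P_0f=\int f\,dP_0$ and $\|f\|^2=P_0f^2$. Conditional moments given $X$ refer to $P_0$. The sampling indicators $\bm\delta=(\delta_1,\dots,\delta_N)$ are drawn from a known kernel $q_N(\cdot\mid\bm X,\bm Y,\zeta_N)$, where the seed $\zeta_N$ is independent of the population and has a known law. Estimators $T_N$ are measurable with respect to
\[
\cO_N=\sigma\{\zeta_N,\bm X,\bm\delta,(Y_i:\delta_i=1)\}.
\]
For $f\in L^2_0(P_0)$ and $h\in L^1(P_0^X)$, put $\GG_N(f)=N^{-1/2}\sum_if(L_i)$ and
\[
U_N(f)=\frac1{\sqrt N}\sum_{i=1}^N(1-\delta_i)\{f(L_i)-\E(f\mid X_i)\},\quad
\Delta_N=\GG_N-U_N,\quad
\Lambda_N(h)=\frac1N\sum_{i=1}^N\delta_ih(X_i).
\]
Thus $\Delta_N(f)$ is the observed part of $\GG_N(f)$, and $U_N(f)$ is the unobserved part. The following assumptions are in force throughout.

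\begin{enumerate}[leftmargin=3em]
\item[(A1)] \textbf{Scores.} There is a linear space $\cG\subset L^2_0(P_0)$, with closure $\cH$, such that each $g\in\cG$ is the score of a path $t\mapsto P_{t,g}$ in the model that is differentiable in quadratic mean at $P_0$. We take $P_{t,0}=P_0$. Let $Q_{N,g}$ be the joint law of seed, population and sample when $L_i\sim P_{1/\sqrt N,g}$. Its expectation is $\E_{N,g}$, and its restriction to $\cO_N$ is $P_{N,g}$.

\item[(A2)] \textbf{Target.} There are $\theta_0\in\R^p$, a continuous linear map $a:\cH\to\R^p$ and $\chi\in L^2_0(P_0)^p$ such that, under each $Q_{N,g}$, the target $\tau_{N,g}$ satisfies
\[
\sqrt N(\tau_{N,g}-\theta_0)=a(g)+\GG_N(\chi)+o_p(1).
\]

\item[(B)] \textbf{Ignorability.} For each $d\in\{0,1\}^N$, the probability $q_N(d\mid\bm x,\bm y,\zeta)$ depends on $\bm y$ only through $(y_i:d_i=1)$.
\end{enumerate}

A \emph{superpopulation target} $\tau_{N,g}=\psi(P_{1/\sqrt N,g})$ with full-data EIF $\phi^F\in\cH^p$ has $\chi=0$ and $a(g)=P_0(\phi^Fg)$. A \emph{finite-population target} $\tau_{N,g}=\theta_N$ has $a=0$ and an arbitrary influence function $\chi$. By contiguity, its expansion need only be checked under $Q_{N,0}$.

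Assumption (B) is the missing-at-random condition of \citet{Rubin} for the whole sample. It covers \emph{non-informative} designs, for which $q_N$ does not involve $\bm y$, and designs that choose further units in light of outcomes already seen. Under (B), given $\cO_N$, the unsampled outcomes are independent with laws $P_0(\cdot\mid X_i)$.

\subsection{Reference Poisson experiments}

Let $\cW=\{w\in L^\infty(P_0^X):0\le w\le1\}$, with the weak$^*$ topology. This set is convex, compact and metrizable. Poisson sampling at rate $w(X)$ loses and retains, respectively, the information
\[
c_w(f,f')=P_0\{(1-w)\Cov(f,f'\mid X)\},\qquad
\langle f,f'\rangle_w=P_0(ff')-c_w(f,f').
\]
Both are affine and continuous in $w$. We write $\|f\|_w^2=\langle f,f\rangle_w$ and apply these forms coordinatewise to vectors. Put
\[
b_w(g)=a(g)+c_w(\chi,g),\qquad V_w=\{c_w(\chi_j,\chi_k)\}_{j,k\le p}.
\]
The \emph{Poisson bound} at $w$ is the possibly infinite quadratic form
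\begin{equation}\label{eq-Sigma}
u^\top\Sigma(w)u=u^\top V_wu+\sup_{g\in\cG}\{2u^\top b_w(g)-\|g\|_w^2\}.
\end{equation}
The first term is the cost of predicting the unobserved part of the target. The second is the cost of estimating the mean of that part together with $a(g)$. For independent sampling, bounds of this form are due to \citet{Zhang}.

Fix an orthonormal basis $e_1,e_2,\dots$ of $\cH$ contained in $\cG$. Let $\cH_m$ be the span of the first $d_m=\min(m,\dim\cH)$ elements, and define
\begin{gather}
B_m(w)=\{b_w(e_j)\}_{j\le d_m},\qquad J_m(w)=\{\langle e_i,e_j\rangle_w\}_{i,j\le d_m}+m^{-1}I,\notag\\
\Sigma_m(w)=V_w+B_m(w)J_m(w)^{-1}B_m(w)^\top.\label{eq-Sigmam}
\end{gather}
Then $\Sigma_m$ is continuous on $\cW$, and
\begin{equation}\label{eq-var}
u^\top\Sigma_m(w)u=u^\top V_wu+\max_{g\in\cH_m}\{2u^\top b_w(g)-\|g\|_w^2-m^{-1}\|g\|^2\}\ \uparrow\ u^\top\Sigma(w)u .
\end{equation}

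To attach a rate to the actual sample, take nested finite partitions $\mathcal A_N$ of the covariate space that generate its $\sigma$-field and have $|\mathcal A_N|=o(N)$. The \emph{realized rate} $\hat\pi_N\in\cW$ equals, on each cell, the fraction of that cell's population units that are sampled. It is zero on empty cells.

\begin{definition}
The design \emph{converges} if, for every $g\in\cG$, $\hat\pi_N$ converges in distribution under $Q_{N,g}$ to a law $\nu_g$ on $\cW$. A \emph{mixing law} is then any weak limit point $\nu$, as $m\to\infty$, of
\[
\nu^{(m)}=\int\nu_{\sum_jh_je_j}\,\cN(0,mI_{d_m})(dh).
\]
\end{definition}

Mixing laws exist because $\cW$ is compact. They do not depend on the target, the estimator or the loss. If $\nu_g=\nu_0$ for all $g$, then $\nu=\nu_0$.

\subsection{Efficiency criteria}

Write $Z_{N,g}=\sqrt N(T_N-\tau_{N,g})$. The estimator is \emph{regular} if $Z_{N,g}$ has the same limit law $R$ under every $Q_{N,g}$. A loss $\ell:\R^p\to[0,\infty)$ is \emph{bowl-shaped} if its sublevel sets are closed, convex and symmetric about zero. The local minimax risk of $T=(T_N)$ is
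\[
\cR(T,\ell)=\sup_{I\subset\cG\text{ finite}}\ \liminf_{N\to\infty}\ \max_{g\in I}\E_{N,g}\,\ell(Z_{N,g}).
\]
For a closed symmetric convex set $C$, the inequality of \citet{Anderson} states that $\cN(y,S)(C)\le\cN(0,S)(C)$. It follows that $\cN(0,S)(C)$ is nonincreasing in $S$. We may therefore define the monotone limits
\[
\gamma_w(C)=\lim_m\cN(0,\Sigma_m(w))(C),\qquad
r_\ell(w)=\lim_mr_{\ell,m}(w),\quad r_{\ell,m}(w)=\int\ell\,d\cN(0,\Sigma_m(w)).
\]
When $\Sigma(w)$ is finite, Anderson's inequality and the portmanteau theorem identify these limits with the probability of $C$ and the expected loss under $\cN(0,\Sigma(w))$.

\section{Semiparametric Efficiency}\label{sec-eff}

We call the experiment \emph{LAN at rate $\pi\in\cW$} if, under $Q_{N,0}$, the log likelihood ratio of $P_{N,g}$ to $P_{N,0}$ is $\Delta_N'(g)-\frac12\|g\|_\pi^2+o_p(1)$, where $\Delta'_N$ is linear in $g$ and $\Delta_N'(g)$ is asymptotically $\cN(0,\|g\|_\pi^2)$.

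\begin{theorem}[Likelihood expansion and LAN]\label{thm-lan}
For every design and every $g\in\cG$, under $Q_{N,0}$,
\begin{equation}\label{eq-laq}
\log\frac{dP_{N,g}}{dP_{N,0}}=\Delta_N(g)-\frac12\|g\|_{\hat\pi_N}^2+o_p(1).
\end{equation}
The experiment is LAN at rate $\pi$ if and only if
\begin{equation}\label{eq-lancond}
\Lambda_N\{\Var(g\mid X)\}\xrightarrow{p}P_0\{\pi\Var(g\mid X)\}\qquad\text{for every }g\in\cG.
\end{equation}
Whether or not this holds, every subsequence has a further subsequence along which the design converges.
\end{theorem}

For sequential designs, the expansion and the sufficiency of \eqref{eq-lancond} are essentially Theorem 3.1 and Corollary 3.1 of \citet{Armstrong}. Our proof needs no ordering of the units. The next theorem applies when \eqref{eq-lancond} fails, and by the last assertion above it applies to every design along subsequences.

\begin{theorem}[Efficiency bound for arbitrary designs]\label{thm-main}
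Suppose that the design converges, and let $\nu$ be a mixing law.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every estimator and every bowl-shaped loss,
\[
\cR(T,\ell)\ge\int r_\ell(w)\,\nu(dw).
\]
\item If $T$ is regular, then $\Sigma(w)$ is finite for $\nu$-almost every $w$, and $R$ is the law of
\[
\Sigma(\Pi)^{1/2}\xi+W,
\]
where $\Pi\sim\nu$ and $\xi\sim\cN(0,I_p)$ is independent of $(\Pi,W)$.
\end{enumerate}
\end{theorem}

Under the assumptions of \citet{CM}, take $\cG$ to be their space of scores with fourth moments. Their design conditions give $\hat\pi_N\to\pi$ in probability, by Lemma~\ref{lem-rate}. Hence \eqref{eq-lancond} holds, $\nu$ is the point mass at $\pi$, and part (b) is the ordinary convolution theorem with their bound.

We next ask what the first-order inclusion probabilities alone imply. The design has \emph{mean rate} $\pi\in\cW$ if
\begin{equation}\label{eq-mean}
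\E_{N,g}\Lambda_N(h)\to P_0(\pi h)\qquad\text{for all bounded measurable }h\text{ and all }g\in\cG.
\end{equation}
For a non-informative design with inclusion probabilities $\pi_{N,i}=P(\delta_i=1\mid\bm X)$, contiguity shows that \eqref{eq-mean} holds as soon as $N^{-1}\sum_i\pi_{N,i}h(X_i)\to P_0(\pi h)$ in $Q_{N,0}$-probability for all bounded $h$. This is weaker than uniform convergence of the $\pi_{N,i}$, and it leaves the dependence among the $\delta_i$ unrestricted.

\begin{theorem}[Validity of the Poisson bound]\label{thm-poisson}
Suppose that the design has mean rate $\pi$, and let $T$ be any estimator.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every target and every loss $\ell(z)=z^\top Mz$ with $M\succeq0$, we have $\cR(T,\ell)\ge r_\ell(\pi)$.
\item If $\chi=0$, the same inequality holds for every convex symmetric loss.
\item If $\chi=0$ and $\kappa=\min(1,2/p)$, then for every bowl-shaped loss
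\[
\cR(T,\ell)\ge\int_0^\infty\bigl[1-\gamma_\pi(\{\ell\le t\})^\kappa\bigr]\,dt .
\]
In particular, $\cR(T,\ell)\ge r_\ell(\pi)$ when $p\le2$. For all $p$ and every closed symmetric convex set $C$,
\begin{equation}\label{eq-cover}
\inf_{I\subset\cG\text{ finite}}\ \limsup_{N\to\infty}\ \min_{g\in I}Q_{N,g}(Z_{N,g}\in C)\le\gamma_\pi(C)^{\kappa}.
\end{equation}
\end{enumerate}
\end{theorem}

The following example shows that the exponent and the restriction to $\chi=0$ are both needed, even for regular estimators under a non-informative design.

\begin{example}[Optimality of Theorem~\ref{thm-poisson}]\label{ex-sharp}
Let $X$ be constant and $Y\sim\cN(\theta,I_p)$, so that $\Sigma(w)=w^{-1}I_p$ for the target $\theta$. With probability $\rho\in(0,1)$ take a census. Otherwise take a simple random sample of $\lceil\rho N\rceil$ units. The inclusion probabilities converge uniformly to $\pi=\rho(2-\rho)>0$. The sample mean is regular, with
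\[
R=\rho\,\cN(0,I_p)+(1-\rho)\,\cN(0,\rho^{-1}I_p).
\]
For the unit ball $C$ we have $R(C)\ge c\rho$ and $\gamma_\pi(C)\le c'\rho^{p/2}$, where $c,c'>0$ depend only on $p$. Letting $\rho\downarrow0$ shows that \eqref{eq-cover} fails for every exponent larger than $2/p$, even with a constant factor on the right. Thus \emph{for every $p\ge3$ a regular estimator beats the Poisson bound}. For $p\le2$, the sample mean under Poisson sampling gives equality in \eqref{eq-cover}, so the exponent is optimal for all $p$.

Now let $p=1$ and take the finite-population mean as the target, so that $\Sigma(w)=w^{-1}-1$. The error of the sample mean is exactly zero with probability $\rho$, whereas $\gamma_\pi([-\epsilon,\epsilon])\to0$ as $\epsilon\downarrow0$. No positive exponent makes \eqref{eq-cover} true. For $\rho=1/2$ the limiting mean absolute error is $\sqrt3/2$ times the Poisson value, so part (b) fails as well.
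\end{example}

\begin{remark}[Budget constraints]
The proof of Theorem~\ref{thm-poisson} applies to every convergent design, with $\pi$ defined as the barycenter of $\nu$. Suppose, for instance, that $\limsup_N\E_{N,g}\Lambda_N(1)\le\rho$ for each $g$. Then $P_0\pi\le\rho$, and each bound in that theorem holds after taking the infimum over such $\pi$. The budget need only be respected in expectation, and the design may be adaptive.
\end{remark}

\begin{example}[Means]\label{ex-mean}
In the nonparametric model with scalar $Y$, put $\sigma^2(X)=\Var(Y\mid X)$. For the superpopulation mean and the finite-population mean, \eqref{eq-Sigma} gives
\[
\Var\{\E(Y\mid X)\}+P_0(\sigma^2/w)\qquad\text{and}\qquad P_0\{(1/w-1)\sigma^2\},
\]
respectively, with $0/0=0$. Theorem~\ref{thm-poisson}(a) is therefore a local minimax form of the Godambe--Joshi inequality that requires no unbiasedness.
\end{example}

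\begin{example}[Census least squares]\label{ex-ols}
Let $Y=X^\top\beta_0+\varepsilon$ with $\E(\varepsilon\mid X)=0$. Assume that $\sigma^2(X)=\E(\varepsilon^2\mid X)$ is bounded away from zero and infinity, and that $M=P_0XX^\top$ is finite and nonsingular. Take $\cH$ to consist of the $g\in L_0^2(P_0)$ with $\E(\varepsilon g\mid X)=X^\top\dot\beta_g$ for some vector $\dot\beta_g$. Put
\[
I_w=P_0(wXX^\top/\sigma^2),\qquad D_w=M^{-1}P_0\{(1-w)XX^\top\}.
\]
For fixed $\dot\beta_g$, the minimum of $\|g\|_w^2$ is $\dot\beta_g^\top I_w\dot\beta_g$, attained at $g=\dot\beta_g^\top X\varepsilon/\sigma^2$. Hence, when $I_w$ is nonsingular, the bound for $\beta_0$ is $I_w^{-1}$. The census least-squares coefficient has $\chi=M^{-1}X\varepsilon$, which in general differs from $\phi^F$. Here $b_w(g)=D_w\dot\beta_g$, and the bound is
\[
\Sigma(w)=M^{-1}P_0\{(1-w)\sigma^2XX^\top\}M^{-1}+D_wI_w^{-1}D_w^\top .
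\]
These matrices can be finite when $w$ vanishes on part of the covariate space, as happens when large clusters are left out.
\end{example}

\section{Efficient Estimation}\label{sec-est}

\subsection{Attaining the mixture bound}

Estimators in this subsection and the next may depend on $P_0$, as is usual when testing the sharpness of a local bound. Section~\ref{sec-global} shows that this cannot be avoided in general.

\begin{theorem}[Exact local minimax risk]\label{thm-exact}
Suppose that the design converges and that $\Sigma(w)$ is finite $\nu_0$-almost everywhere. Assume one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\nu_g=\nu_0$ for every $g\in\cG$.
\item The design is non-informative, and for every $g\in\cG$ the function $k=\E(g\mid X)$ belongs to $\cG$ and satisfies $a(k)=0$.
\end{enumerate}
Then there is an estimator for which $Z_{N,g}$ converges in distribution under $Q_{N,g}$ to $\int\cN(0,\Sigma(w))\,\nu_g(dw)$, for every $g\in\cG$. For every bounded continuous bowl-shaped loss,
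\[
\min_T\cR(T,\ell)=\sup_{g\in\cG}\int r_\ell(w)\,\nu_g(dw),
\]
and this estimator attains the minimum.
\end{theorem}

In case (i) the estimator is regular, and both parts of Theorem~\ref{thm-main} are sharp. Case (ii) places no restriction on how the sample depends on the covariates. It covers every finite-population target in the nonparametric model, where $\cG$ may be taken to be the bounded mean-zero functions.

\subsection{Attaining the Poisson bound}

In this subsection we assume that
\begin{equation}\label{eq-pos}
\E_{N,0}\Lambda_N(h)\to P_0(\pi h)\ \text{ for all bounded }h,\qquad \pi\ge\pi_->0 .
\end{equation}
Then $\pi_-\|g\|^2\le\|g\|^2_\pi\le\|g\|^2$. Consequently there is a unique $\eta$ such that
\begin{equation}\label{eq-eta}
\eta-\chi\in\cH^p,\qquad\langle\eta,g\rangle_\pi=a(g)+P_0(\chi g)\quad\text{for all }g\in\cH .
\end{equation}
For $\chi=0$ this is the projection equation of \citet{RRZ} and \citet{CM}. We call an estimator \emph{Poisson-efficient} if it is regular with $R=\cN(0,\Sigma(\pi))$.

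\begin{theorem}[Poisson-efficient estimators]\label{thm-iff}
Assume \eqref{eq-pos}. If $T$ is regular and $R$ has finite second moments, then $\Cov(R)\succeq\Sigma(\pi)$. An estimator is Poisson-efficient if and only if, under $Q_{N,0}$, both
\begin{equation}\label{eq-lin}
\sqrt N(T_N-\theta_0)=\Delta_N(\eta)+o_p(1)
\end{equation}
and
\begin{equation}\label{eq-stab}
\frac1N\sum_{i=1}^N\{\delta_i-\pi(X_i)\}\Cov(\eta,f\mid X_i)\xrightarrow{p}0
\qquad\text{for all }f\in\cH+\operatorname{span}(\chi_1,\dots,\chi_p).
\end{equation}
In particular, a Poisson-efficient estimator exists if and only if \eqref{eq-stab} holds.
\end{theorem}

The first assertion is the counterpart, for restricted models and random targets, of the bound of \citet{LS}. Condition \eqref{eq-stab} is a directional stability condition in the spirit of \citet{Shen}, and here it is necessary as well as sufficient. For the means of Example~\ref{ex-mean} with $\sigma^2>0$, we have $\eta=\E(Y\mid X)-\theta_0+\{Y-\E(Y\mid X)\}/\pi$. Taking $f=h(X)\{Y-\E(Y\mid X)\}$ with $h$ bounded shows that \eqref{eq-stab} is equivalent to $\hat\pi_N\to\pi$ in probability.

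\begin{corollary}[The two centerings]\label{cor-two}
Suppose that $\hat\pi_N\to\pi\ge\pi_->0$ in probability. Consider a superpopulation target with full-data EIF $\phi^F$, and a finite-population target with the same $\theta_0$ and influence function $\chi$. Some estimator is Poisson-efficient for both if and only if $\chi=\phi^F$. In that case the efficient estimators coincide, and the two bounds differ by $P_0(\phi^F\phi^{F\top})$.
\end{corollary}

The last sentence is the result of \citet{CM}; the corollary shows that their condition on the target is necessary for it. When the condition fails, \eqref{eq-eta} gives the replacement. In Example~\ref{ex-ols}, the census coefficient has $\eta=\chi+D_\pi I_\pi^{-1}X\varepsilon/\sigma^2$. This corresponds to predicting the unsampled outcomes by generalized least squares and then computing the census coefficient, as in the prediction approach of \citet{Royall}.

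\subsection{A limit to global attainment}\label{sec-global}

Information bounds need not be attainable by one estimator throughout a model \citep{RB}. In surveys this already happens for the mean, with known inclusion probabilities and clusters that grow arbitrarily slowly.

\begin{proposition}\label{prop-no}
Let $X$ be uniform on $[0,1)$ and $Y\mid X\sim\cN(\mu(X),1)$. Let $M_N$ be even, with $M_N\to\infty$ and $N/M_N\to\infty$. Divide $[0,1)$ into $M_N$ equal intervals, select half of them by simple random sampling, and sample all units in the selected intervals. For every estimator sequence there is a measurable $\mu$ with $|\mu|\le1$ under which $\sqrt N(T_N-\int_0^1\mu)$ is not tight.
\end{proposition}

This cluster design satisfies the design assumptions of \citet{CM} with $\pi=1/2$. So some link between cluster size and the regression function, such as the one in their Proposition 4.4, is unavoidable for global results.

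\section{Discussion}\label{sec-disc}

A mixture of Poisson experiments provides efficiency bounds for every ignorable design. The mean rate alone determines a valid bound for squared error, and for all bowl-shaped losses when the target is a superpopulation parameter of dimension at most two. Attaining that bound requires the realized sample to stabilize in the sense of \eqref{eq-stab}.

Some questions remain. When $\nu_g$ varies with $g$ and case (ii) of Theorem~\ref{thm-exact} does not apply, we prove a lower bound but do not identify the exact minimax risk. Section~\ref{sec-est} uses positivity in the characterization of Poisson-efficient estimators, although the bounds of Section~\ref{sec-eff} do not need it. When the sampling fraction tends to zero our bounds hold but are typically infinite, and a different normalization is needed. Non-ignorable sampling and dependent outcomes are outside the present framework.

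\appendix
\section{Technical proofs}\label{app}

The design kernel cancels from the likelihood ratio of $Q_{N,g}$ to $Q_{N,0}$. The standard expansion for independent observations \citep[Lemma 25.14]{vdV} therefore gives, under $Q_{N,0}$,
\begin{equation}\label{eq-full}
\log\frac{dQ_{N,g}}{dQ_{N,0}}=\GG_N(g)-\frac12\|g\|^2+o_p(1).
\end{equation}
Likelihood ratios are densities of absolutely continuous parts. Those in \eqref{eq-full} have means at most one and a limit with mean one. Hence they are uniformly integrable, the singular parts have vanishing mass, and the laws are mutually contiguous.

\subsection{Limit experiments and LAN}

\begin{lemma}\label{lem-rate}
For every $h\in L^1(P_0^X)$, $\E_{N,0}|\Lambda_N(h)-P_0(\hat\pi_Nh)|\to0$.
\end{lemma}

\begin{proof}
Suppose that $h$ is constant on the cells of $\mathcal A_m$ and that $N\ge m$. Then $\Lambda_N(h)=N^{-1}\sum_i\hat\pi_N(X_i)h(X_i)$. The difference is thus at most $\|h\|_\infty\sum_{A\in\mathcal A_N}|N^{-1}\sum_i1_A(X_i)-P_0^X(A)|$, whose mean is at most $\|h\|_\infty(|\mathcal A_N|/N)^{1/2}$. Such functions are dense in $L^1$, and replacing $h$ by $h'$ changes the mean absolute difference by at most $2P_0|h-h'|$.
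\end{proof}

\begin{lemma}\label{lem-clt}
Let $f\in L^2_0(P_0)^q$. Under $Q_{N,0}$, the bounded Lipschitz distance between the conditional law of $U_N(f)$ given $\cO_N$ and $\cN(0,c_{\hat\pi_N}(f,f^\top))$ tends to zero in probability.
\end{lemma}

\begin{proof}
By (B), the summands of $U_N(f)$ are conditionally independent and centered. Their total conditional covariance is $N^{-1}\sum_i(1-\delta_i)\Cov(f\mid X_i)$. By Lemma~\ref{lem-rate} and the law of large numbers, this equals the bounded matrix $c_{\hat\pi_N}(f,f^\top)$ up to $o_p(1)$. With $s=f-\E(f\mid X)$, the conditional Lindeberg sum has mean at most $P_0(|s|^21\{|s|>\epsilon\sqrt N\})\to0$. Now apply the Lindeberg--Feller theorem conditionally. It holds uniformly over bounded sets of covariance matrices, by compactness.
\end{proof}

\begin{lemma}[Joint limits]\label{lem-limit}
Let $A_N$ be $\cO_N$-measurable, with values in a compact metric space. Every subsequence has a further subsequence along which $(A_N,\hat\pi_N,\Delta_N,U_N)$ converges in distribution under $Q_{N,0}$, for finitely many arguments at a time, to a limit $(A,\Pi,\Delta,U)$ with law $\PP$. The limit has the following properties.
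\begin{enumerate}[label=\textup{(\alph*)}]
\item The maps $\Delta,U:L^2_0(P_0)\to L^2(\PP)$ are bounded and linear, and $\GG=\Delta+U$ is centered Gaussian with covariance $P_0(ff')$.
\item Given $\cF=\sigma(A,\Pi,\Delta)$, the process $U$ is centered Gaussian with covariance $c_\Pi$. Consequently $\E\Delta(f)=0$ and $\E\Delta(f)\Delta(f')=\E\langle f,f'\rangle_\Pi$.
\item For $g\in\cG$, the same convergence holds under $Q_{N,g}$, with $\PP$ replaced by $d\PP_g=\exp\{\GG(g)-\frac12\|g\|^2\}\,d\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $Q_{N,0}$, the variables $\Delta_N(f)$ and $U_N(f)$ are orthogonal and sum to $\GG_N(f)$. Each therefore has second moment at most $\|f\|^2$. Prokhorov's theorem gives a subsequence along which joint convergence holds on a countable orthonormal basis of $L^2_0(P_0)$. Linearity and the moment bound extend it to all $f$. The central limit theorem gives (a).

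For (b), multiply a bounded Lipschitz function of $U_N(f)$ by a bounded continuous function of $(A_N,\hat\pi_N,\Delta_N(f_1),\dots,\Delta_N(f_q))$. Condition on $\cO_N$, and use Lemma~\ref{lem-clt} and the continuity of $w\mapsto c_w$. Part (c) follows from \eqref{eq-full} and Le Cam's third lemma \citep[Theorem 6.6]{vdV}.
\end{proof}

The lemma also applies to tight sequences $A_N$ in $\R^p$, by compactification. Integrating out $U$ in (c) gives
\begin{equation}\label{eq-limlr}
\frac{d\PP_g}{d\PP}\Big|_{\cF}=\exp\Bigl\{\Delta(g)-\frac12\|g\|_\Pi^2\Bigr\}.
\end{equation}
Put $S_g=a(g)+U(\chi)$. Exponential tilting of the conditional Gaussian law in (b) shows that
\begin{equation}\label{eq-S}
S_g\mid\cF\sim\cN(b_\Pi(g),V_\Pi)\qquad\text{under }\PP_g.
\end{equation}
For an estimator $T$ we always take $A_N=\sqrt N(T_N-\theta_0)-\Delta_N(\chi)$. By (A2), under $Q_{N,g}$,
\begin{equation}\label{eq-Z}
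Z_{N,g}=A_N-a(g)-U_N(\chi)+o_p(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-lan}]
We condition the full-data likelihood ratio on the observations, in the manner of \citet{LY}. Let $\lambda_N=dQ_{N,g}/dQ_{N,0}$. Since the singular mass vanishes, $dP_{N,g}/dP_{N,0}=\E_{N,0}(\lambda_N\mid\cO_N)+o_p(1)$. Fix $K>0$. By \eqref{eq-full} and Lemma~\ref{lem-clt},
\[
\E_{N,0}(\lambda_N\wedge K\mid\cO_N)=\Psi_K\{\Delta_N(g),c_{\hat\pi_N}(g,g)\}+o_p(1),
\]
where $\Psi_K(x,v)=\E[K\wedge\exp(x+\sqrt v\,\xi-\frac12\|g\|^2)]$ with $\xi$ standard normal. Here we used that $y\mapsto K\wedge e^{x+y}$ is bounded by $K$ and $K$-Lipschitz for every $x$.

As $K\to\infty$, $\Psi_K(x,v)$ increases to $\exp(x+\frac12v-\frac12\|g\|^2)$, uniformly on compact sets by Dini's theorem. The arguments of $\Psi_K$ are tight, and $\sup_N\E_{N,0}(\lambda_N-K)_+\to0$. The observed likelihood ratio is therefore $\exp\{\Delta_N(g)-\frac12\|g\|^2_{\hat\pi_N}\}+o_p(1)$. The exponent is tight, so \eqref{eq-laq} follows.

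By Lemma~\ref{lem-rate}, condition \eqref{eq-lancond} is equivalent to $\|g\|^2_{\hat\pi_N}\to\|g\|_\pi^2$ in probability for all $g\in\cG$. If LAN holds, adding the expansions at $g$ and $-g$ gives this convergence. Conversely, under this convergence \eqref{eq-limlr} yields $\E e^{t\Delta(g)}=e^{t^2\|g\|_\pi^2/2}$ for all $t$ in every subsequential limit. Thus $\Delta_N(g)$ is asymptotically $\cN(0,\|g\|_\pi^2)$.

The last assertion is Lemma~\ref{lem-limit}(c), with $\nu_g$ the law of $\Pi$ under $\PP_g$. This representation also shows that the $\nu_g$ are mutually absolutely continuous and depend continuously on $g\in\cH_m$.
\end{proof}

\subsection{Minimax and convolution theorems}

We use the classical device of a diffuse Gaussian prior \citep[Chapter 8]{vdV}. It works here because the posterior is Gaussian even when $\Pi$ depends on $\Delta$.

\begin{lemma}\label{lem-bayes}
Fix $g_0\in\cG$. Draw $h\sim\cN(0,mI_{d_m})$, put $g=g_0+\sum_jh_je_j$, and then draw the limit variables from $\PP_g$. Under this joint law, $S_g$ is conditionally Gaussian given $\cF$, with covariance $\Sigma_m(\Pi)$.
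\end{lemma}

\begin{proof}
By \eqref{eq-limlr}, the posterior of $h$ given $\cF$ is Gaussian with covariance $J_m(\Pi)^{-1}$. Combine this with \eqref{eq-S} and \eqref{eq-Sigmam}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Let $\cG_0$ be the countable set of finite rational combinations of the $e_j$. Choose finite sets $I_k\uparrow\cG_0$, and indices $N_1<N_2<\cdots$ such that the maximal risk over $I_k$ at $N_k$ is at most $\cR(T,\ell)+1/k$. Along this subsequence, and along any further one,
\begin{equation}\label{eq-sub}
\limsup_N\E_{N,g}\,\ell(Z_{N,g})\le\cR(T,\ell)\qquad\text{for all }g\in\cG_0.
\end{equation}
This step does not use convergence of the design, and the rest of the proof uses only \eqref{eq-sub}.

The losses $2^{-n}\sum_{j=1}^{n2^n}1\{\ell>j2^{-n}\}$ increase to $\ell$. By monotone convergence it suffices to prove $\cR(T,\ell)\ge\int r_{\ell'}\,d\nu$ for finite sums $\ell'=\sum_j\alpha_j1_{C_j^c}\le\ell$, with $\alpha_j>0$ and $C_j$ closed, symmetric and convex. Empty sets contribute constants and may be ignored. Let $p_j$ be the orthogonal projection onto the complement of the largest linear subspace of $C_j$. Then $K_j=p_jC_j$ is compact and $C_j=p_j^{-1}K_j$.

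Apply Lemma~\ref{lem-limit} to $(p_jA_N)_j$, each coordinate taking values in a one-point compactification, and call the limit $(A^{(j)})_j$. By \eqref{eq-Z}, \eqref{eq-sub} and the portmanteau theorem,
\begin{equation}\label{eq-limrisk}
\sum_j\alpha_j\,\PP_g(A^{(j)}-p_jS_g\notin K_j)\le\cR(T,\ell),\qquad g\in\cG_0,
\end{equation}
with the convention $\infty-y=\infty\notin K_j$. The left side is lower semicontinuous in $g\in\cH_m$, by Fatou's lemma and the formula for $d\PP_g/d\PP$. Hence \eqref{eq-limrisk} holds on all of $\cH_m$.

Average over the prior of Lemma~\ref{lem-bayes} with $g_0=0$, under which $\Pi\sim\nu^{(m)}$. By Anderson's inequality, the conditional probability given $\cF$ that $A^{(j)}-p_jS_g\in K_j$ is at most $\cN(0,\Sigma_m(\Pi))(C_j)$. Therefore
\[
\cR(T,\ell)\ge\int r_{\ell',m}\,d\nu^{(m)}\ge\int r_{\ell',k}\,d\nu^{(m)},\qquad k\le m.
\]
The function $r_{\ell',k}$ is lower semicontinuous, since $\Sigma_k$ is continuous and the $C_j$ are closed. Let $m\to\infty$ along the subsequence defining $\nu$, and then let $k\to\infty$.
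\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
Regularity and \eqref{eq-Z} make $A_N$ tight. In a limit from Lemma~\ref{lem-limit}, $A-S_g$ has law $R$ under every $\PP_g$, and hence under the joint law of Lemma~\ref{lem-bayes} with $g_0=0$. Thus $R$ is the law of
\[
W_m+\Sigma_m(\Pi_m)^{1/2}\xi,\qquad\Pi_m\sim\nu^{(m)},
\]
where $\xi$ is standard normal and independent of $(\Pi_m,W_m)$.

For every centered ball $C$, Anderson's inequality gives $R(C)\le\E\,\cN(0,\Sigma_m(\Pi_m))(C)$. Since $\cN(0,S)(C)\to0$ as $\|S\|\to\infty$, the matrices $\Sigma_m(\Pi_m)$ are tight, and then so are the $W_m$. Along a further subsequence of the one defining $\nu$, the triple $(\Pi_m,\Sigma_m(\Pi_m),W_m)$ converges in distribution to some $(\Pi,\Gamma,W')$ with $\Pi\sim\nu$.

For $m\ge k$ we have $\Sigma_m(\Pi_m)\succeq\Sigma_k(\Pi_m)$. By continuity, $\Gamma\succeq\Sigma_k(\Pi)$ almost surely for every $k$. Hence $\Sigma(\Pi)$ is finite and $\Sigma(\Pi)\preceq\Gamma$. Finally, $R$ is the law of $W'+\Gamma^{1/2}\xi$, so we may take $W=W'+\{\Gamma-\Sigma(\Pi)\}^{1/2}\xi'$ with a further independent standard normal $\xi'$.
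\end{proof}

\subsection{Comparison with the Poisson bound}

We use the strong (B)-theorem of \citet{CFM}: if $\gamma$ is standard Gaussian measure on $\R^q$, $C$ is symmetric and convex, and $H$ is a symmetric matrix, then $t\mapsto\gamma(e^{tH}C)$ is log-concave. The next lemma is a short consequence, and we do not claim it as new convex geometry. For recent inequalities comparing Gaussian measures with different covariances, see \citet{MNT} and \citet{Ammari}.

\begin{lemma}\label{lem-concave}
Let $C\subset\R^q$ be closed, symmetric and convex, and put $F(J)=\cN(0,J^{-1})(C)$. Then $F^{2/q}$ is nondecreasing and concave on the positive definite matrices.
\end{lemma}

\begin{proof}
Monotonicity is Anderson's inequality. We may assume that $C$ has interior points, since otherwise $F=0$. A linear change of variables reduces concavity to the inequality $f''(0)+(2/q)f'(0)^2\le0$, where $f(t)=\log F(I+tH)$ and $H$ is symmetric.

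Let $x$ be a standard normal vector conditioned to lie in $C$, and put $D=I-\E xx^\top$. Differentiation gives
\[
f'(0)=\tfrac12\tr(HD),\qquad f''(0)=\tfrac14\Var(x^\top Hx)-\tfrac12\tr H^2 .
\]
Monotonicity gives $f'(0)\ge0$ for all $H\succeq0$, so $0\preceq D\preceq I$. The second derivative of $\log\gamma(e^{tH}C)$ at zero is $\Var(x^\top Hx)-2\E|Hx|^2$. The (B)-theorem thus yields $\Var(x^\top Hx)\le2\tr\{H^2(I-D)\}$, and hence
\[
f''(0)\le-\tfrac12\tr(H^2D).
\]
By Cauchy--Schwarz, $\{\tr(HD)\}^2\le\tr(H^2D)\tr D\le q\tr(H^2D)$. Therefore $(2/q)f'(0)^2\le\frac12\tr(H^2D)$, as required.
\end{proof}

\begin{lemma}\label{lem-jensen}
Let $J$ be a random symmetric matrix whose eigenvalues are bounded away from zero and infinity, and let $B$ be a fixed matrix with $p$ rows. Let $Z\mid J\sim\cN(0,BJ^{-1}B^\top)$ and $Z_0\sim\cN(0,B(\E J)^{-1}B^\top)$. Then $\E\ell(Z)\ge\E\ell(Z_0)$ for every convex $\ell\ge0$. Moreover, $\PP(Z\in C)\le\PP(Z_0\in C)^{\kappa}$ for every closed symmetric convex $C$, where $\kappa=\min(1,2/p)$.
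\end{lemma}

\begin{proof}
For the first assertion, change coordinates so that $\E J=I$, and write $Z=BJ^{-1/2}\xi$ with $\xi$ standard normal and independent of $J$. For a unit vector $v$, Jensen's inequality gives $v^\top J^{-1/2}v\ge(v^\top Jv)^{-1/2}$, and a second application gives $G=\E J^{-1/2}\succeq I$. Thus $G\xi$ is distributed as $\xi$ plus independent centered noise. It follows that $\E\ell(Z)\ge\E\ell(BG\xi)\ge\E\ell(B\xi)$.

For the second assertion, let $q\le p$ be the rank of $B$; the case $q=0$ is trivial. Identify the range of $B$ with $\R^q$, and intersect $C$ with it. The precision matrix $K(J)=(BJ^{-1}B^\top)^{-1}$ satisfies
\[
y^\top K(J)y=\min\{h^\top Jh:Bh=y\},
\]
so $\E K(J)\preceq K(\E J)$. Because $\kappa\le2/q$, Lemma~\ref{lem-concave} shows that $F^\kappa$ is concave and nondecreasing. Because $\kappa\le1$, we have $F\le F^\kappa$. Hence
\[
\E F\{K(J)\}\le\E F\{K(J)\}^\kappa\le F\{\E K(J)\}^\kappa\le F\{K(\E J)\}^\kappa.\qedhere
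\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-poisson}]
Pass to a subsequence satisfying \eqref{eq-sub}, and then to one along which the design converges. The proof of Theorem~\ref{thm-main}(a) gives $\cR(T,\ell)\ge\int r_{\ell,k}\,d\nu$ for every $k$. By \eqref{eq-mean}, Lemma~\ref{lem-rate} and contiguity,
\[
\int P_0(wh)\,\nu_g(dw)=P_0(\pi h)
\]
for all bounded $h$, and hence for all integrable $h$. The same identity holds for $\nu^{(m)}$ and for $\nu$.

By \eqref{eq-var}, $u^\top\Sigma_k(w)u$ is a maximum of continuous affine functions of $w$. Thus $\int\Sigma_k\,d\nu\succeq\Sigma_k(\pi)$, and letting $k\to\infty$ proves (a).

If $\chi=0$, then $V_w=0$, the matrix $B_k$ does not depend on $w$, and $\int J_k\,d\nu=J_k(\pi)$. Apply Lemma~\ref{lem-jensen} with $J=J_k(\Pi)$ and $\Pi\sim\nu$. Its first assertion gives $\int r_{\ell,k}\,d\nu\ge r_{\ell,k}(\pi)$ for convex $\ell$. Its second gives
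\[
\int r_{\ell,k}\,d\nu\ge\int_0^\infty\bigl[1-\cN(0,\Sigma_k(\pi))(\{\ell\le t\})^\kappa\bigr]\,dt
\]
for bowl-shaped $\ell$. Letting $k\to\infty$ proves (b) and (c). The loss $\ell=1_{C^c}$ gives \eqref{eq-cover}.
\end{proof}

\subsection{Efficient estimators}

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
Put $\cG_1=\cG$ in case (i), and $\cG_1=\{s\in\cG:\E(s\mid X)=0\}$ in case (ii). We first check that
\begin{equation}\label{eq-inv}
\nu_{g+s}=\nu_g\qquad(g\in\cG,\ s\in\cG_1),
\end{equation}
and that the supremum in \eqref{eq-Sigma} may be restricted to $\cG_1$. Only case (ii) needs an argument.

Write $g=k+s$ with $k=\E(g\mid X)$. Then $b_w(g)=b_w(s)$ and $\|g\|_w^2=\|k\|^2+\|s\|_w^2$, which gives the claim about the supremum. For a non-informative design, $(\zeta_N,\bm X,\bm\delta)$ has the same likelihood ratio as $\bm X$. By \eqref{eq-laq} for the empty sample, this ratio is $\exp\{\GG_N(k)-\frac12\|k\|^2+o_p(1)\}$. Since $\hat\pi_N$ is a function of $(\bm X,\bm\delta)$, Le Cam's third lemma shows that $\nu_g$ depends only on $k$. This proves \eqref{eq-inv}.

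From now on, let $(e_j)$ be an orthonormal basis of the closure of $\cG_1$, contained in $\cG_1$. We still have $\Sigma_m\uparrow\Sigma$. As $\Sigma$ is finite almost everywhere for each $\nu_g$, the integrals $\int r_\ell\,d\nu_g$ are unchanged.

\emph{Lower bound.} Fix $g_0\in\cG$, and repeat the proof of Theorem~\ref{thm-main}(a) with $g_0+\cG_0$ in place of $\cG_0$ and the prior centered at $g_0$. By \eqref{eq-inv}, $\Pi$ has law $\nu_{g_0}$ for every $m$. Hence $\cR(T,\ell)\ge\int r_\ell\,d\nu_{g_0}$.

\emph{Conditional normality.} In any limit from Lemma~\ref{lem-limit}, equations \eqref{eq-limlr} and \eqref{eq-inv} give
\[
\E_g\bigl[\exp\{\Delta(s)-\langle g,s\rangle_\Pi-\tfrac12\|s\|_\Pi^2\}\mid\Pi\bigr]=1,\qquad s\in\cG_1,
\]
where $\E_g$ is expectation under $\PP_g$. Applying this to rational combinations of the $e_j$ identifies the conditional moment generating functions. Under $\PP_g$ and given $\Pi$, the variables $\Delta(e_j)$ are therefore jointly Gaussian, with means $\langle g,e_j\rangle_\Pi$ and covariances $\langle e_i,e_j\rangle_\Pi$.

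\emph{Construction.} Put $g_{m,w}=B_m(w)J_m(w)^{-1}(e_j)_{j\le d_m}$ and
\[
A_{N,m}=B_m(\hat\pi_N)J_m(\hat\pi_N)^{-1}\{\Delta_N(e_j)\}_{j\le d_m}.
\]
For fixed $m$, the limit of $A_{N,m}$ is $A_m=\Delta(g_{m,\Pi})$.

Suppose that $\Sigma(w)$ is finite. Then $u^\top b_w$ has a Riesz representer $\varrho$ in the Hilbert space obtained from $(\cG,\|\cdot\|_w)$, and the objective in \eqref{eq-Sigma} equals $\|\varrho\|_w^2-\|g-\varrho\|_w^2$. The function $u^\top g_{m,w}$ is the maximizer in \eqref{eq-var}. It is thus a maximizing sequence for \eqref{eq-Sigma}, and it converges to $\varrho$. Consequently $g_{m,w}$ is Cauchy for $\|\cdot\|_w$, and
\[
\langle g_{m,w},g\rangle_w\to b_w(g),\qquad\langle g_{m,w},g_{m,w}^\top\rangle_w\to\Sigma(w)-V_w .
\]
By conditional normality, $A_m$ converges in probability to an $\cF$-measurable $A_\infty$ satisfying
\begin{equation}\label{eq-Ainf}
A_\infty\mid\Pi\sim\cN\{b_\Pi(g),\Sigma(\Pi)-V_\Pi\}\qquad\text{under }\PP_g.
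\end{equation}

The law of $(A_m)_m$ under $\PP$ is determined by $\nu_0$. Hence $d(m,m')=\lim_N\E_{N,0}(1\wedge|A_{N,m}-A_{N,m'}|)$ exists along the full sequence, and it tends to zero as $m,m'\to\infty$. Choose $m_N\to\infty$ so slowly that these expectations approach their limits uniformly over $m,m'\le m_N$. Then
\[
\lim_m\limsup_N\E_{N,0}(1\wedge|A_{N,m_N}-A_{N,m}|)=0.
\]
The same holds under $Q_{N,g}$, by uniform integrability of the likelihood ratios. Define
\[
T_N=\theta_0+N^{-1/2}\{\Delta_N(\chi)+A_{N,m_N}\}.
\]
By \eqref{eq-Z}, every subsequential limit of $Z_{N,g}$ is of the form $A_\infty-S_g$. By \eqref{eq-S} and \eqref{eq-Ainf}, this is $\cN(0,\Sigma(\Pi))$ given $\Pi\sim\nu_g$. The risk at $g$ thus converges to $\int r_\ell\,d\nu_g$ for bounded continuous $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-iff}]
Put $g^*=\eta-\chi$. Equation \eqref{eq-eta} says that $\langle g^*,g\rangle_\pi=b_\pi(g)$ on $\cH$, so $\Sigma(\pi)=V_\pi+\langle g^*,g^{*\top}\rangle_\pi$. We work in an arbitrary limit from Lemma~\ref{lem-limit}. There $\E c_\Pi=c_\pi$, by \eqref{eq-pos} and Lemma~\ref{lem-rate}.

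\emph{The covariance bound.} Let $T$ be regular with finite limiting second moments, and put $Z=A-U(\chi)$. Regularity gives $\E_{tg}Z-ta(g)=\E Z$ for all real $t$ and $g\in\cG$. Differentiating at zero yields $\E Z\GG(g)=a(g)$. By Lemma~\ref{lem-limit}(b), this is equivalent to
\[
\E A\Delta(g)=b_\pi(g)=\E\Delta(g^*)\Delta(g),
\]
and the identity extends to $g\in\cH$. Hence
\[
\Cov(R)=V_\pi+\Cov(A)=\Sigma(\pi)+\Cov\{A-\Delta(g^*)\}.
\]
This proves the first assertion. If $R=\cN(0,\Sigma(\pi))$, then $A=\Delta(g^*)$ in every joint limit, which is \eqref{eq-lin}.

\emph{Reduction to joint normality.} It remains to show that, under \eqref{eq-lin}, Poisson-efficiency is equivalent to \eqref{eq-stab}. Under \eqref{eq-lin},
\[
Z=\Delta(g^*)-U(\chi)=\GG(g^*)-U(\eta).
\]
This vector is centered, has covariance $\Sigma(\pi)$, and satisfies $\E Z\GG(g)=a(g)$. Poisson-efficiency means that, in every limit,
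\[
\E\exp\{iu^\top Z+t\GG(g)-\tfrac12t^2\|g\|^2\}=\exp\{itu^\top a(g)-\tfrac12u^\top\Sigma(\pi)u\}
\]
for all $u$, real $t$ and $g\in\cG$. Both sides are entire in $t$. The identity is therefore equivalent to joint normality of $Z$ and $\{\GG(g):g\in\cH\}$. Since $g^*\in\cH^p$, it is also equivalent to joint normality of $U(\eta)$ and $\{\GG(g):g\in\cH\}$.

On the other hand, Lemma~\ref{lem-rate} shows that \eqref{eq-stab} holds exactly when, in every limit, the variables $c_\Pi(\eta_j,\eta_k)$ and $c_\Pi(\eta_j,g)$, $g\in\cH$, are almost surely constant. We show that this constancy is equivalent to the joint normality. Put $f=u^\top\eta$.

\emph{Sufficiency.} If those variables are constant, conditioning on $\cF$ gives
\begin{align*}
\E e^{iU(f)+i\GG(g)}
&=e^{-c_\pi(f,f)/2-c_\pi(f,g)}\,\E e^{i\Delta(g)-c_\Pi(g,g)/2}\\
&=e^{-c_\pi(f,f)/2-c_\pi(f,g)}\,\E e^{i\GG(g)}.
\end{align*}
This is a Gaussian characteristic function.

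\emph{Necessity.} Assume joint normality. The identities $\E U(f)^4=3\E c_\Pi(f,f)^2$ and $\E U(f)^4=3\{\E c_\Pi(f,f)\}^2$ force $c_\Pi(f,f)$ to be a constant $v$. Polarization in $u$ then makes each $c_\Pi(\eta_j,\eta_k)$ constant. Conditioning on $\cF$ gives
\[
\E\,U(f)^2\GG(g)^2=v\|g\|^2+2\E c_\Pi(f,g)^2,
\]
whereas joint normality gives $v\|g\|^2+2\{\E c_\Pi(f,g)\}^2$ for the same moment. Hence $c_\Pi(f,g)$ is constant.

Finally, $T_N=\theta_0+N^{-1/2}\Delta_N(\eta)$ always satisfies \eqref{eq-lin}, which gives the existence statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-two}]
Conditions \eqref{eq-pos} and \eqref{eq-stab} hold for both targets, by Lemma~\ref{lem-rate}. Let $\eta_{\rm sp}\in\cH^p$ and $\eta_{\rm fp}\in\chi+\cH^p$ be the two solutions of \eqref{eq-eta}. By Theorem~\ref{thm-iff}, a common efficient estimator exists if and only if $\Delta_N(\eta_{\rm sp}-\eta_{\rm fp})=o_p(1)$. By Lemma~\ref{lem-limit}(b) and positivity, this means $\eta_{\rm sp}=\eta_{\rm fp}$.

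That equality forces $\chi\in\cH^p$ and $P_0(\chi g)=P_0(\phi^Fg)$ on $\cH$, so $\chi=\phi^F$. Conversely, if $\chi=\phi^F$, the two systems \eqref{eq-eta} coincide. Substituting $g=g'-u^\top\phi^F$ in \eqref{eq-Sigma}, with the supremum taken over $\cH$, gives the difference of the bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-no}]
Choose $N_k\to\infty$ such that $2^k(M_{N_k}/N_k)^{1/2}\to0$, and let $E_{kj}$ be the intervals used at $N=N_k$. With independent uniform signs $\epsilon_{kj}$, put
\[
\mu=\sum_{k\ge1}2^{-k}\sum_j\epsilon_{kj}1_{E_{kj}}.
\]
Fix $N=N_k$ and $M=M_N$. Condition on the selected intervals, on the data, and on all signs except the $M/2$ signs $\epsilon_{kj}$ of unselected intervals. No outcome is observed in those intervals, so these signs remain independent and uniform. They contribute $2^{-k}M^{-1}\sum\epsilon_{kj}$ to $\int\mu$.

A sum of $n$ independent signs lies in a given interval of length $2\lambda$ with probability at most $(\lambda+1)n^{-1/2}$. For each $K$, the probability of $\sqrt N|T_N-\int\mu|\le K$, averaged over $\mu$, is therefore at most
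\[
\sqrt2\,\bigl\{K2^k(M/N)^{1/2}+M^{-1/2}\bigr\},
\]
which tends to zero. By Fatou's lemma, for almost every $\mu$ and every integer $K$, the probability under $\mu$ has lower limit zero along $N_k$. Any such $\mu$ proves the claim.
\end{proof}

\end{document}
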